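# Relative kernels and the Fitting class generated by a finite soluble group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Fitting class generated by a single finite soluble group can have continuum many Fitting subclasses. This answers Problem 14.31 of the Kourovka Notebook in the negative. We also construct a finite soluble group for which membership in the Fitting class it generates is algorithmically undecidable. Both results use a variant of Fitting pairs whose radicals can be described as kernels relative to a class of trivial objects, as in non-pointed torsion theory. The groups involved have nilpotent length three and orders divisible by three primes.

## Introduction

A *Fitting class* ([6]) is a non-empty class of finite soluble groups closed under taking normal subgroups and products of normal subgroups. The notion is dual to that of a formation, but much less is known about generation. The smallest Fitting class $\operatorname{Fit}(G)$ containing a group $G$ is hard to describe even when $G$ is the symmetric group of degree three (see [3, 5]).

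For formations there is a strong finiteness theorem: the formation generated by a finite soluble group has only finitely many subformations ([2]). Problem 14.31 of the Kourovka Notebook [10], due to N. T. Vorob'ev, asks whether the lattice of Fitting subclasses of $\operatorname{Fit}(G)$ is likewise finite for every finite soluble $G$. A more basic question is whether the members of $\operatorname{Fit}(G)$ can be recognised at all.

This paper answers both questions negatively. There is a group $G$ such that $\operatorname{Fit}(G)$ has $2^{\aleph_0}$ Fitting subclasses (Proposition 5.1). There is also a group $G$ such that membership in $\operatorname{Fit}(G)$ is as hard as the halting problem (Proposition 6.2). We know of no earlier example of either kind.

Two classical methods produce small Fitting classes. The first uses *Fitting pairs* ([1, 11]), that is, homomorphisms $d_H$ from the members $H$ of a class to one fixed abelian group, compatible with normal embeddings. A Fitting pair on $\operatorname{Fit}(G)$ takes all its values in the finite group $d_G(G)$, so it separates only finitely many subclasses. The second is Dark's method ([4]; see also [14]), which starts from groups so rigid that their normal products can be listed.

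We combine Dark's method with a variant of Fitting pairs that can be stated in the language of the work of Mantovani and Messora [12] on non-pointed torsion theories, which builds on Grandis [8]. There the zero object gives way to a chosen class of trivial objects, and a kernel becomes the pullback of a coreflection. In our variant, we let the target of $d_H$ vary with $H$, and we choose a trivial part in each target. A single family of maps $d_H$ then gives a different Fitting class for each choice of trivial objects. In our setting these classes exhaust a whole interval of the lattice of Fitting classes. From [12] we need only this notion of kernel and its two basic formal properties.

Section 1 recalls the background. Section 2 constructs the groups, and Section 3 determines their normal products. The correspondence between Fitting classes and classes of trivial objects is proved in Section 4. Sections 5 and 6 apply it to the two questions.

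## 1. Preliminaries

### Fitting classes and coprime action

All groups are finite and soluble, and actions are on the right. For a Fitting class $\mathfrak F$, the *radical* $G_{\mathfrak F}$ is the largest normal $\mathfrak F$-subgroup of $G$. We use the following facts from [5, Chapter IX].

- A subnormal subgroup of $G$ belongs to $\mathfrak F$ if and only if it lies in $G_{\mathfrak F}$.
- If a prime $p$ divides the order of a member of $\mathfrak F$, then $\mathfrak F$ contains all $p$-groups.
- If $\mathfrak K$ is a Fitting class of $3'$-groups, then the groups with a normal $3$-complement in $\mathfrak K$ form a Fitting class.

Let $Q$ act on $K$, with coprime orders. Then $[K,Q]$ is normal in $K$, $[K,Q,Q]=[K,Q]$, and $K=[K,Q]C_K(Q)$. This product is direct when $K$ is abelian. For each prime, $Q$-invariant Sylow subgroups of $K$ exist and are conjugate under $C_K(Q)$.

### Kernels relative to a class of trivial objects

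Let $\mathcal Z$ be a class of objects in a category. A morphism is *$\mathcal Z$-trivial* if it factors through an object of $\mathcal Z$. A *$\mathcal Z$-kernel* of $f$ is a universal morphism $k$ such that $f\circ k$ is $\mathcal Z$-trivial. The following properties are recalled in [12, Section 1].

- **(K1)** If the codomain of $f$ has a monic coreflection in $\mathcal Z$, then the $\mathcal Z$-kernel of $f$ is the pullback of this coreflection along $f$.
- **(K2)** The pullback along $b$ of the $\mathcal Z$-kernel of $f$ is the $\mathcal Z$-kernel of $f\circ b$.

## 2. The context

### A rigid group of class two

We begin with a group whose automorphisms we control. The passage from groups to graphs and back follows Frucht [7], Heineken and Liebeck [9], and Mekler [13].

Fix a set $J=\{1,\dots,n\}$ of *slots*, with $n\ge3$, and put $A=\mathbb F_3^J$, with basis $(\varepsilon_j)$. Build a graph $\Delta$ starting from the vertex set $A$. For each $w\in A$ and $j\in J$, add a path $w-y-y'-(w+\varepsilon_j)$, and add a cycle of length $j+4$ through $y$ whose other vertices are new. We say that $w$ and all these new vertices *lie over* $w$.

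The graph $\Delta$ has no cycles of length $3$ or $4$. The degree is $2n$ on $A$, is $4$ at the vertices $y$, and is $2$ elsewhere. An automorphism $f$ of $\Delta$ therefore preserves $A$ and the lengths of the attached cycles. Hence $f(w+\varepsilon_j)=f(w)+\varepsilon_j$, and $f$ is a translation on $A$. Thus $\operatorname{Aut}\Delta$ is the semidirect product of $A$ with the $2$-group generated by the reflections of the attached cycles.

Let $P$ be the group of exponent $53$ and class two with generators $b_z$, for $z\in\Delta$, subject only to $[b_z,b_{z'}]=1$ for adjacent $z,z'$. The space $V=P/P'$ has the $b_z$ as a basis. The space $P'$ has as a basis the commutators of non-adjacent pairs. By the Baer correspondence we may treat $P$ and its direct powers as Lie algebras over $\mathbb F_{53}$.

Fix $\zeta\in\mathbb F_{53}^\times$ of order $13$, and let $\Theta=\{1,3,9\}\subseteq\mathbb Z/13$. For $w\in A$, let $a^w$ be the automorphism of $P$ induced by translation by $w$. For $j\in J$, let $t_j$ be the automorphism
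$$b_z\longmapsto b_z^{\,\zeta^{\theta}},\qquad\text{where } \theta=3^{-w_j}\in\Theta\ \text{ if $z$ lies over } w .$$

**Proposition 2.1.** *Put $\delta=\dim V$.*

1. *$\operatorname{Aut}P=\operatorname{Aut}_cP\rtimes(M\rtimes A)$, where $\operatorname{Aut}_cP$ is a $53$-group and $|M|$ is prime to $3$ and $53$. The groups $\langle t_j\rangle$ have order $13$ and generate their direct product $T$. This product is central in $M$, and $t_j^{a^w}=t_j^{3^{w_j}}$.*
2. *The eigenvalues of $t_j$ are of the form $\zeta^\theta$, with $\theta\in\Theta$ on $V$ and $\theta\notin\Theta\cup\{0\}$ on $P'$. Hence $[P,t_j]=P$ and $C_P(t_j)=1$, and no non-trivial $53$-element of $\operatorname{Aut}P$ commutes with $t_j$.*
3. *If $y\in P\setminus P'$, then $\delta/2\le\dim[y,P]<\delta$. The group $P$ is directly indecomposable.*

*Proof.* For $0\ne v\in V$, let $c(v)$ be the dimension of the space of vectors commuting with $v$. It is the sum of two numbers: the number of components of the non-adjacency graph on the support of $v$, and the number of vertices adjacent to the whole support. If the support is one vertex, then $3\le c(v)\le 2n+1$. Otherwise $c(v)\le2$, since $\Delta$ has no cycles of length $3$ or $4$.

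It follows that every automorphism of $P$ permutes the lines $\langle b_z\rangle$ of $V$ according to an automorphism of $\Delta$. Let $\operatorname{Aut}_cP\cong\operatorname{Hom}(V,P')$ be the kernel of the action on $V$. Let $M$ be generated by the diagonal automorphisms and the reflections. Since $|\mathbb F_{53}^\times|=4\cdot13$, the decomposition in (1) follows. The statements about the $t_j$ are immediate from their definition.

For (2), we have $\Theta+\Theta=\{2,4,5,6,10,12\}$. A $53$-element commuting with $t_j$ lies in $\operatorname{Aut}_cP$ and corresponds to a $t_j$-equivariant map $V\to P'$. Such a map is zero.

For (3), we have $\dim[y,P]=\delta-c(yP')$ and $\delta\ge3^n\ge4n+2$, which gives the bounds. A non-trivial direct decomposition of $P$ would split $V$ into two non-zero commuting subspaces. Each would have dimension at most $2n$, which is impossible. ∎

We shall repeatedly use the following consequence of (1).

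**(∗)** Modulo $\operatorname{Aut}_cP$, every conjugate of $t_j$ in $\operatorname{Aut}P$ has the form $t_j^{3^m}$. Conjugate automorphisms have the same component in $A$.

### Configurations

Fix a set $\mathcal S$ of non-empty subsets of $J$, called *shapes*.

**Definition 2.2.** A *tile* is an injective map $e$ from a shape to some set, whose elements we call *hubs*. Its *incidences* are the pairs $(e(j),j)$. A *configuration* $\Gamma$ is a finite set of tiles, no two of which have a common incidence. The hubs of $\Gamma$ are those of its tiles.

The *type* of a vector $x\in\mathbb F_3^\Gamma$ is the isomorphism class of its support, regarded as a configuration whose tiles $e$ carry the labels $x_e\neq0$. Isomorphisms may rename hubs, but not slots.

To a configuration we associate the group
$$B_\Gamma=O\rtimes R,\qquad O=\prod_{u\text{ a hub}}P_u,\qquad R=\prod_{e\in\Gamma}\langle t_e\rangle .$$
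Each $P_u$ is a copy of $P$. The element $t_e$ has order $13$, acts on $P_{e(j)}$ as $t_j$, and centralises the remaining factors. We also call the subgroups $P_u$ hubs.

A vector $x\in\mathbb F_3^\Gamma$ defines an automorphism $a^x$ of $B_\Gamma$. It sends $t_e$ to $t_e^{3^{x_e}}$. On $P_u$ it acts as $a^w$, where $w_j=x_e$ if $e(j)=u$, and $w_j=0$ if there is no such tile. For every $\Gamma'\subseteq\Gamma$ the subgroup $B_{\Gamma'}$ is normal in $B_\Gamma$, and
$$[B_\Gamma,a^x]=B_{\operatorname{supp}x}.\tag{1}$$

**Proposition 2.3.**

1. *The hubs are the only $R$-invariant direct factors of $O$ isomorphic to $P$.*
2. *An isomorphism $B_\Gamma\to B_{\Gamma'}$ that maps $R$ onto $R'$ permutes the hubs and the subgroups $\langle t_e\rangle$ according to an isomorphism $\Gamma\to\Gamma'$.*
3. *An automorphism of $B_\Gamma$ that centralises $R$ normalises every hub. If it is a $53$-element, then it is trivial.*

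*Proof.* (1) Let $U$ be such a factor. Then $\dim[y,O]<\delta$ for all $y\in U$. By Proposition 2.1(3), no element of $U$ has non-central components in two hubs. The image of $U$ in $O/O'$ is thus a subspace contained in a union of independent subspaces. So $U\le P_uO'$ for a single $u$.

Now $U$ is generated by common eigenvectors $y\notin O'$ of $R$. For a tile $e$ at $u$, the eigenvalue of $t_e$ on such a $y$ does not occur on $O'$, by Proposition 2.1(2). Hence the components of $y$ outside $P_u$ vanish, and $U=P_u$.

(2) By (1), hubs go to hubs. The group $R$ acts on $P_u$ through $T$. Let $\chi_{u,j}\colon R\to\langle t_j\rangle$ be the $j$-th component of this action. By (∗), the isomorphism respects the kernels of the $\chi_{u,j}$.

These kernels determine the remaining data. The pair $(u,j)$ is an incidence exactly when $\chi_{u,j}\ne1$. Two incidences belong to the same tile exactly when their kernels agree. Finally, $\langle t_e\rangle$ is the intersection of the kernels belonging to the other tiles.

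(3) By (2), the automorphism fixes every tile, and hence every hub $e(j)$. Now apply Proposition 2.1(2). ∎

## 3. Rigidity of standard actions

In this section we show that the pairs $(B_\Gamma,a^x)$ can be combined in only one way.

**Definition 3.1.** Let $g$ be a $3$-element acting on a $3'$-group $K$. We call $g$ *standard* if $[K,g]$, with the automorphism induced by $g$, is isomorphic to $(B_\Gamma,a^x)$ for some configuration $\Gamma$ and some $x$ with support $\Gamma$. The *type* of $g$ is then the type of $x$. The empty configuration is allowed.

The type is well defined. Indeed, invariant Sylow $13$-subgroups are conjugate under the centraliser of $g$, so Proposition 2.3(2) recovers $\Gamma$. The label $x_e$ is recovered from the action on $\langle t_e\rangle$.

**Proposition 3.2.** *Let $Q$ be a $3$-group acting on a $3'$-group $K$, and suppose that $Q$ is generated by standard elements. Then there are a configuration $\Gamma$, a homomorphism $d\colon Q\to\mathbb F_3^\Gamma$ and an isomorphism $[K,Q]\cong B_\Gamma$ under which each $g\in Q$ acts as $a^{d(g)}$. In particular, every $g\in Q$ is standard, with the type of $d(g)$.*

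*Proof.* The last assertion follows from the first and (1). We may assume that $K=[K,Q]$. In the rest of the proof, $g$ and $h$ denote standard generators of $Q$.

The group $K$ is the product of its normal subgroups $K_g=[K,g]$. Hence $K=O\rtimes R$, where $O$ is a normal $53$-subgroup and $R$ is a $Q$-invariant Sylow $13$-subgroup. Put $O_g=O\cap K_g$ and $R_g=R\cap K_g$. These subgroups generate $O$ and $R$ respectively. We choose the standard description of $K_g$ so that $R_g$ is the subgroup generated by its tiles.

*Step 1: $R$ is abelian.* By Proposition 2.3(2), an element $r\in R_h$ permutes the subgroups $\langle t_e\rangle$ of $R_g$. Suppose that it moves $\langle t\rangle$. The orbit has length at least $13$, so
$$[t,r,r]=t\,(t^{r})^{-2}\,t^{r^2}\neq1 .$$
This is impossible, because $[t,r]$ and $r$ both lie in the abelian group $R_h$. So $r$ normalises each $\langle t_e\rangle$, and therefore centralises it.

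By Proposition 2.3(3), $R$ now normalises every hub of every $K_g$. Moreover $R=[R,Q]$, so $C_R(Q)=1$. Since $R_g$ acts faithfully on $O_g$, we have $[C_R(O),g]\le C_R(O)\cap R_g=1$ for all $g$. Thus $R$ acts faithfully on $O$.

*Step 2: $O$ is the direct product of the distinct hubs.* We have $[O,R_g]=O_g$. By Proposition 2.3(3), $C_O(R_g)$ centralises $O_g$. Hence
$$O=O_g\times C_O(R_g).$$
The second factor is $g$-invariant and meets $K_g$ trivially, so $g$ centralises it.

Let $U$ be a hub of $K_h$. Then $U=[U,R_g]\times C_U(R_g)$. As $U$ is indecomposable, it lies in $C_O(R_g)$ or in $O_g$. In the latter case it is an $R_g$-invariant direct factor of $O_g$, and so a hub of $K_g$ by Proposition 2.3(1). This proves the claim, and shows that $Q$ normalises every hub.

*Step 3: coordinates.* The image of $RQ$ in the automorphism group of a hub $u$ has order prime to $53$. By the Schur–Zassenhaus and Sylow theorems, we can identify the hub with $P$ so that this image lies in $M\rtimes A$ and the image of $Q$ lies in $A$. By (∗), each tile subgroup then acts trivially or as some $\langle t_j\rangle$. So $R$ acts through $T$.

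Write $\chi_{u,j}\colon R\to\langle t_j\rangle$ and $d_{u,j}\colon Q\to\mathbb F_3$ for the components of the two actions. By (∗), $d_{u,j}(g)$ is the label of $e$ if $(u,j)$ is an incidence of a tile $e$ of $K_g$. It is zero otherwise.

*Step 4: tiles with a common incidence coincide.* Let $e$ be a tile of $K_g$ and $e'$ a tile of $K_h$ sharing an incidence. Let $t$ and $t'$ generate their subgroups. The element $r=[t',g]$ lies in $R_g$, and
$$\chi_{u,j}(r)=\chi_{u,j}(t')^{\,3^{d_{u,j}(g)}-1}\qquad\text{for all }u,j .$$
So $r$ is non-trivial at one incidence of $e$. Since $r\in R_g$, it is non-trivial at all of them. The formula then shows that every incidence of $e$ is an incidence of $e'$. By symmetry, $e=e'$.

The formula now gives $r\in\langle t\rangle$. As $d_{u,j}(g)$ is constant on $e$ and $R$ is faithful, it also shows that $r$ is a non-trivial power of $t'$. Hence $\langle t\rangle=\langle t'\rangle$.

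*Step 5: conclusion.* By Step 4, the tiles of all the $K_g$ form a configuration $\Gamma$, and $R$ is the direct product of their subgroups. By (∗), each tile subgroup has a generator that acts at each of its incidences $(u,j)$ as some $t_j^{3^m}$. Changing the identification of each hub by an element of $A$ makes every $m$ zero, and does not alter the action of $Q$. Thus $K\cong B_\Gamma$.

On the generators of $Q$, and hence on all of $Q$, the $d_{u,j}$ are constant along tiles and vanish away from incidences. They therefore define a homomorphism $d\colon Q\to\mathbb F_3^\Gamma$. An element $y\in Q$ acts on $O$ as $a^{d(y)}$. It also acts in this way on $R$, because $R$ is faithful on $O$. ∎

## 4. Fitting classes and relative kernels

We now describe the admissible choices of trivial objects.

**Definition 4.1.** A set $X$ of types is *closed* if, for every configuration $\Gamma$, the set
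$$X(\Gamma)=\{x\in\mathbb F_3^\Gamma\mid\text{the type of $x$ is in }X\}$$
is a subspace. The smallest closed set containing a set $\mathcal T$ of types is denoted by $\langle\mathcal T\rangle$.

Consider the following category. An object is a group $G$ with a subgroup $G^\flat$ and a function $\tau$ on $G^\flat$. We require that $\tau(g)$ be the type of $d(g)$, for some homomorphism $d\colon G^\flat\to\mathbb F_3^\Gamma$. A morphism is a homomorphism $G\to H$ that maps $G^\flat$ into $H^\flat$ and preserves $\tau$. An ordinary group is an object with $G^\flat=1$. The space $\mathbb F_3^\Gamma$ is an object with $G^\flat=G$ and $d$ the identity.

For a closed set $X$, let $\mathcal Z_X$ consist of the objects with $G^\flat=G$ and $\tau(G)\subseteq X$. Closedness makes $\{g\in G^\flat\mid\tau(g)\in X\}$ a subgroup, and this subgroup is a monic coreflection of $G$ in $\mathcal Z_X$. By (K1), the $\mathcal Z_X$-kernel of a homomorphism $d$ from an ordinary group to $\mathbb F_3^\Gamma$ is $d^{-1}(X(\Gamma))$. The usual kernel is the case in which $X$ contains only the empty type.

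Let $B_{\mathcal S}$ be the direct product of the groups $B_{\{e\}}$, with one tile $e$ of each shape, and put $\mathfrak K=\operatorname{Fit}(B_{\mathcal S})$. Every $B_\Gamma$ is a product of normal subgroups $B_{\{e\}}$, so it belongs to $\mathfrak K$. Let $\mathfrak A$ be the class of groups $G$ that have a normal $3$-complement $K\in\mathfrak K$ on which every $3$-element of $G$ is standard.

**Proposition 4.2.** *The class $\mathfrak A$ is a Fitting class. Each $G\in\mathfrak A$ has a homomorphism $d_G\colon G\to\mathbb F_3^\Gamma$ such that every $3$-element $g$ has the type of $d_G(g)$. For a closed set $X$, the class*
$$\mathfrak F_X=\{G\in\mathfrak A\mid d_G\text{ is }\mathcal Z_X\text{-trivial}\}$$
*is a Fitting class. Its radical in a group $G\in\mathfrak A$ is the $\mathcal Z_X$-kernel of $d_G$.*

*Proof.* Let $G$ have a normal $3$-complement $K$, let $N\trianglelefteq G$, and let $g\in N$ be a $3$-element. Then $[K,g]=[K,g,g]=[K\cap N,g]$. So $g$ is standard in $N$ if and only if it is standard in $G$, and the types agree. In particular, $\mathfrak A$ is closed under normal subgroups.

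Suppose $G=N_1N_2$ with $N_1,N_2\in\mathfrak A$ normal. A Sylow $3$-subgroup of $G$ is generated by its intersections with $N_1$ and $N_2$. Proposition 3.2 then shows that $G\in\mathfrak A$.

For $G\in\mathfrak A$ with Sylow $3$-subgroup $Q$, let $d_G$ be the composite of $G\to G/K\cong Q$ with the map of Proposition 3.2. It has the required property, since every $3$-element is conjugate into $Q$.

If $N\trianglelefteq G$, then $d_N$ and the restriction of $d_G$ to $N$ have the same $\mathcal Z_X$-kernel, because both record the type of the $3$-part of an element. By (K2), this kernel is the intersection of $N$ with the $\mathcal Z_X$-kernel of $d_G$. So $N\in\mathfrak F_X$ if and only if $N$ lies in that normal subgroup of $G$. The remaining assertions follow. ∎

For a type $\tau$ represented by $x$ with support $\Gamma$, put $G_\tau=B_\Gamma\rtimes\langle a^x\rangle$. Its $3$-elements have the types of $0$, $x$ and $-x$. Hence
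$$G_\tau\in\mathfrak F_X\iff\tau\in X.\tag{2}$$
The main result of this section says that relative kernels account for all the relevant Fitting classes.

**Proposition 4.3.** *The map $X\mapsto\mathfrak F_X$ is an order isomorphism from the closed sets of types onto the Fitting subclasses of $\mathfrak A$ that contain $\mathfrak K$ and all $3$-groups. If $\mathcal T$ is a finite non-empty set of non-empty types, then*
$$\operatorname{Fit}\Bigl(B_{\mathcal S}\times\prod_{\tau\in\mathcal T}G_\tau\Bigr)=\mathfrak F_{\langle\mathcal T\rangle}.$$

*Proof.* By (2), the map is an order embedding. Let $\mathfrak F$ be one of the stated subclasses, and put $X=\{\tau\mid G_\tau\in\mathfrak F\}$. We claim that a $3$-element $g$ of a group $G\in\mathfrak A$ lies in $G_{\mathfrak F}$ if and only if its type $\tau$ is in $X$.

The subgroup $H=[K,g]\langle g\rangle$ is normal in $K\langle g\rangle$, and hence subnormal in $G$. So $g\in G_{\mathfrak F}$ if and only if $H\in\mathfrak F$. Embed $H$ in $G_\tau\times\langle g\rangle$ by $kg^m\mapsto(k(a^x)^m,g^m)$. The image contains the normal $3$-complement, so it is subnormal. Together with the factor $\langle g\rangle\in\mathfrak F$, it generates the product. Therefore $H\in\mathfrak F$ if and only if $G_\tau\in\mathfrak F$, as claimed.

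Apply the claim to $B_\Gamma\rtimes\mathbb F_3^\Gamma$. It shows that $X(\Gamma)$ is the intersection of $\mathbb F_3^\Gamma$ with the radical, so $X$ is closed. A group $G\in\mathfrak A$ has $K\le G_{\mathfrak F}$. It therefore belongs to $\mathfrak F$ exactly when all its $3$-elements lie in $G_{\mathfrak F}$. Thus $\mathfrak F=\mathfrak F_X$.

Finally, the class generated by the displayed group is one of the stated subclasses. By (2), it corresponds to the smallest closed set containing $\mathcal T$. ∎

## 5. Subclasses of a one-generated class

In this section we take $n=3$ and the single shape $\{1,2\}$. A tile is then an arrow from $e(1)$ to $e(2)$. A configuration is a disjoint union of directed paths and of directed cycles of length at least two.

**Proposition 5.1.** *Let $G=(P\times P)\rtimes(C_{13}\rtimes C_3)$ be the group $G_\tau$ of a single arrow with label $1$. The lattice of Fitting subclasses of $\operatorname{Fit}(G)$ contains an order-isomorphic copy of the power set of $\mathbb N$. In particular, it has cardinality $2^{\aleph_0}$ and satisfies neither chain condition.*

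*Proof.* Here $B_{\mathcal S}$ is a normal subgroup of $G$, so $\operatorname{Fit}(G)=\mathfrak F_{\langle\tau\rangle}$ by Proposition 4.3. Single arrows span every $\mathbb F_3^\Gamma$. Hence $\langle\tau\rangle$ contains all types, and $\operatorname{Fit}(G)=\mathfrak A$.

For $I\subseteq\{2,3,\dots\}$, let $X_I$ be the set of types all of whose components are cycles with length in $I$ and constant label. A cycle occupies slots $1$ and $2$ at each of its hubs. It is therefore a whole component of any configuration containing it. So $X_I(\Gamma)$ is the span of the characteristic vectors of the cycles of $\Gamma$ with length in $I$, and $X_I$ is closed.

Clearly $X_I\subseteq X_{I'}$ if and only if $I\subseteq I'$, and Proposition 4.3 gives the embedding. There are no more than $2^{\aleph_0}$ Fitting classes, since there are only countably many finite groups up to isomorphism. ∎

**Remark 5.2.** For infinite $I$, the class $\mathfrak F_{X_I}$ is the directed union of its proper subclasses $\mathfrak F_{X_{I'}}$, with $I'\subset I$ finite. So a one-generated Fitting class can have subclasses that are not finitely generated.

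## 6. Fitting classes and Turing machines

We now choose slots and shapes so that forming the closure of a finite set of types simulates a computation.

### Tapes and rules

Let $\mathsf L,\mathsf Q,\mathsf R$ be disjoint finite alphabets, with a distinguished letter $\triangleright\in\mathsf L$. Some letters of $\mathsf Q\cup\mathsf R$ are declared *terminal*. A *tape* is a word in $\triangleright(\mathsf L\setminus\{\triangleright\})^*\,\mathsf Q\,\mathsf R^*$ whose last letter, and no other, is terminal.

A *rule* is a pair $(qr,\ell q')$, where $q,q'\in\mathsf Q$, $\ell\in\mathsf L\setminus\{\triangleright\}$, and $r$ is in $\mathsf R$ or is empty. We require that $q$ be terminal exactly when $r$ is empty, and that $q'$ be terminal exactly when $r$ is empty or terminal. Replacing either side of a rule by the other turns a tape into a tape. Given a set of rules and a tape $c_*$, a tape is *accepted* if such replacements transform it into $c_*$.

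By Post's argument [15], these data can be chosen so that the accepted tapes form a complete recursively enumerable set. Take a deterministic Turing machine with a complete halting problem, working on a one-way tape and moving at every step. Arrange that before halting it deletes all cells but the first, ending in a fixed tape $c_*$. A letter of $\mathsf Q$ records the state and the scanned symbol, and terminal letters mark the last cell in use.

Each step is then a rule read in one of its two directions, and rules with $r$ empty add or delete a cell. The machine is deterministic and $c_*$ has no successor. So a replacement never changes whether the machine reaches $c_*$. We fix such data from now on.

### Patterns

A *letter* now means an element of $\mathsf L\cup\mathsf R$. A *head* is a triple $(\ell,q,r)$ with $\ell\in\mathsf L$ and $q\in\mathsf Q$, where $r$ is empty if $q$ is terminal and $r\in\mathsf R$ otherwise. A *piece* $s@i$ is a letter or head $s$ placed at a position $i\in\mathbb Z$. Its *kind* is $(s,\,i\bmod 7)$.

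Two distinct pieces at distance at most $3$ *conflict* in the following cases.

- **(C1)** Both are letters, at the same position.
- **(C2)** Both are heads, unless they are $(\ell_0,q,r)@i$ and $(\ell,q',r_0)@(i+1)$ for some rule $(qr,\ell q')$.
- **(C3)** One is a head $(\ell,q,r)@i$. The other is a letter different from $\ell$ at position $i-1$, or a letter different from $r$ at position $i+1$.

For pieces at distance at most $3$, conflict depends only on the two kinds. Let $\mathsf K$ be the finite set of conflicting pairs of kinds, each pair being ordered arbitrarily.

We turn a piece $s@i$ of kind $\kappa$ into a tile with hubs $(m,k)\in\mathbb Z\times\mathsf K$, for $|m-i|\le3$. At the hub $(m,k)$ the tile uses the slot named $k$ if $\kappa$ is a member of $k$ and $m$ has the residue of the first member of $k$. Otherwise it uses a slot named $(\kappa,m-i,k)$. No slot is used twice by one tile. This defines $J$ and $\mathcal S$.

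The shape of a tile determines its kind. Two distinct pieces have a common incidence exactly when they conflict. In that case the common hub lies at the position of one of them.

A *pattern* is a finite set of pieces without conflicts, and is thus a configuration. An *occurrence* of a pattern in a configuration $\Gamma$ is a map from its hubs to those of $\Gamma$, not necessarily injective, that carries tiles to tiles. We also regard an occurrence as a vector in $\mathbb F_3^\Gamma$, namely the sum of the image tiles. Patterns may be translated by multiples of $7$.

Two occurrences *agree at* $m$ if they are defined and equal on $\{m\}\times\mathsf K$. The construction gives the following two facts.

- **(P1)** Suppose two occurrences send pieces to the same tile. After a translation, which we always perform, these are the same piece $s@i$. The occurrences then agree at all positions within distance $3$ of $i$.
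- **(P2)** Suppose two occurrences agree at $i$ and $i'$. Then a piece of the first at $i$ does not conflict with a piece of the second at $i'$. If the two pieces are equal, so are their images.

For a tape $c=c_0\cdots c_m$ with $c_i\in\mathsf Q$, let $[c]$ be the pattern consisting of the letters $c_j@j$, for $j\ne i$, and the head $(c_{i-1},c_i,c_{i+1})@i$. Here $c_{m+1}$ is empty. Occurrences of such patterns are called *tape occurrences*.

Take two heads as in the exception to (C2), and consider the patterns
$$\{(\ell_0,q,r)@i,\ \ r@(i+1)\}\qquad\text{and}\qquad\{\ell@i,\ \ (\ell,q',r_0)@(i+1)\},\tag{3}$$
where the letter $r$ is omitted if it is empty. A *move* in $\Gamma$ is a vector $\alpha-\beta$, where $\alpha$ and $\beta$ are occurrences of these two patterns. We require them to agree at the positions $i-3,\dots,i+2$, and at all their positions if $r_0$ is non-empty.

The union of the two patterns in (3) is itself a pattern. The move in it given by the two inclusions is called *basic*. There are finitely many types of basic moves.

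We say that two occurrences or moves *meet* if they involve a common tile.

**Proposition 6.1.** *The following hold in every configuration.*

1. *Two moves that meet are equal.*
2. *If an occurrence $\gamma$ of $[c]$ meets a move $\alpha-\beta$, then its head is that of $\alpha$ or that of $\beta$. Accordingly, $\gamma-\alpha+\beta$ or $\gamma-\beta+\alpha$ is an occurrence of $[c']$, where $c'$ arises from $c$ by one replacement.*
3. *If two tape occurrences meet, then their tapes begin at the same position. Either they have the same head, and are equal occurrences of the same tape, or their difference is, up to sign, a move.*

*In particular, distinct pieces of a tape occurrence have distinct images.*

*Proof.* (1) Let the common tile be at position $m$. All four occurrences involved agree at $m-1,m,m+1$, and all their pieces lie at these positions. By (P2) and (C2), any two distinct heads among them are at adjacent positions. So there are only two heads. These determine the patterns (3), and (P2) gives equality of the moves.

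(2) With the notation of (3), $\gamma$ agrees with $\alpha$ and $\beta$ at $i-2,\dots,i+2$. Suppose the common piece is $\ell@i$. Then $c$ has a letter of $\mathsf L$ or its head at $i+1$. The first possibility conflicts with the head of $\alpha$, by (C3). So $c$ has its head there, and this is the head of $\beta$, by (C2). The case of a common piece $r@(i+1)$ is symmetric, and the case of a common head is immediate.

Suppose the head is that of $\alpha$. Then both pieces of $\alpha$ belong to $[c]$ and have the same images. The tape $c$ has a letter at $i+2$ exactly when $r_0$ is non-empty. By (C3), applied to the head of $\beta$, that letter is $r_0$. So exchanging the two patterns (3) turns $[c]$ into $[c']$.

It remains to check that the maps on hubs fit together. The retained pieces on the left have hubs at positions at most $i+2$, where $\alpha$ and $\beta$ agree. Retained pieces on the right exist only if $r_0$ is non-empty, and then $\alpha$ and $\beta$ agree everywhere.

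If the head is that of $\beta$, the argument is the same. In that case $c$ has a letter at $i-1$, because $\ell\ne\triangleright$, and this letter is $\ell_0$ by (C3).

(3) Call a position *common* if the two tapes have the same piece there, with the same image. By (P1), (P2) and (C1), a position is common whenever both tapes have letters there and it is within distance $3$ of a common position.

Suppose some common position holds a letter of $\mathsf L$, and let $m$ be the last such position. One of the tapes must have its head at $m+1$. The other has its head at $m+1$ or $m+2$, since a letter of $\mathsf L$ at $m+2$ is excluded by (C3). The same reasoning applies, leftwards, to a common letter of $\mathsf R$. In every case, (P2) shows that the two heads do not conflict.

If the heads are equal, their position is common. Proceeding outwards, all positions are common, until both tapes end at $\triangleright$ and at a terminal letter.

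Otherwise the heads are as in (3), and $i-1$ or $i+2$ is common. Both tapes have a letter at $i-1$. Both have a letter at $i+2$ if $r_0$ is non-empty, and neither does otherwise. These two positions are at distance $3$. Proceeding outwards again, all occupied positions other than $i$ and $i+1$ are common. By (P1) at $i-1$ and $i+2$, the remaining parts of the two occurrences form a move.

For the last assertion, apply (3) to an occurrence and a translate of it. ∎

### The membership problem

**Proposition 6.2.** *There is a group $G$ of nilpotent length three and order $3^a13^b53^c$ such that membership in $\operatorname{Fit}(G)$ is undecidable. More precisely, the multiplication tables of the members of $\operatorname{Fit}(G)$ form a complete recursively enumerable set.*

*Proof.* Let $\mathcal T$ consist of the types of the basic moves and the type of $[c_*]$, with all labels equal to $1$. Put $G=B_{\mathcal S}\times\prod_{\tau\in\mathcal T}G_\tau$.

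The class $\operatorname{Fit}(G)$ is recursively enumerable, since its members arise from $G$ by finitely many passages to normal subgroups and normal products. The group $G_{[c]}$ can be computed from $c$. By Proposition 4.3 and (2), it therefore suffices to prove that
$$[c]\in\langle\mathcal T\rangle\iff c\text{ is accepted}.$$

Suppose $c$ and $c'$ differ by one replacement. Then $[c]\cup[c']$ is a pattern, and in it $[c]-[c']$ has the type of a basic move, up to sign. So $[c]\in\langle\mathcal T\rangle$ if and only if $[c']\in\langle\mathcal T\rangle$. This proves the implication from right to left.

For the converse, let $Y(\Gamma)\subseteq\mathbb F_3^\Gamma$ be spanned by the moves and by the occurrences of accepted tapes. We claim that
$$x\in Y(\Gamma)\iff x\in Y(\operatorname{supp}x).\tag{4}$$
The implication from right to left is clear. For the other, we examine how the spanning vectors can meet.

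By Proposition 6.1(1) and (2), a tape occurrence meets at most one move. If an occurrence of an accepted tape meets $\mu=\alpha-\beta$, we obtain two such occurrences
$$\gamma_1=\eta+\alpha,\qquad\gamma_2=\eta+\beta,$$
where $\eta,\alpha,\beta$ have disjoint supports. By Proposition 6.1(2) and (3), no other tape occurrence meets $\gamma_1$, $\gamma_2$ or $\mu$. Moreover, two distinct tape occurrences can meet only in this way.

Thus the spanning vectors fall into families with pairwise disjoint supports. Each family is a single move, a single tape occurrence, or a triple $\{\gamma_1,\gamma_2,\mu\}$. It is enough to check (4) within one family, and only the triples need an argument. An element of the span of a triple has the form
$$\lambda_1\gamma_1+\lambda_2\gamma_2=(\lambda_1+\lambda_2)\eta+\lambda_1\alpha+\lambda_2\beta .$$
If $\lambda_1+\lambda_2=0$, this is a multiple of $\mu$. Otherwise its support contains that of each $\gamma_i$ with $\lambda_i\ne0$. This proves (4).

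By (4), membership of $x$ in $Y(\Gamma)$ depends only on the type of $x$. So $Y(\Gamma)=X(\Gamma)$ for a closed set $X$. This set contains $\mathcal T$, and hence $\langle\mathcal T\rangle$.

Now take $\Gamma=[c]$. This configuration has only one head, so it contains no move. By Proposition 6.1(3), its only tape occurrence is $[c]$ itself. If $c$ is not accepted, then $Y(\Gamma)=0$, and so $[c]\notin\langle\mathcal T\rangle$. ∎

**Remark 6.3.** We have $H\in\operatorname{Fit}(G)$ if and only if $\operatorname{Fit}(G\times H)=\operatorname{Fit}(G)$. So it is also undecidable whether two finite soluble groups generate the same Fitting class. Furthermore, for the group $G$ above, no computable function of $|H|$ bounds the orders of the intermediate groups needed to obtain a member $H$ of $\operatorname{Fit}(G)$ from $G$.

**Remark 6.4.** The construction uses all three nilpotent layers. It does not settle either question for metanilpotent groups, and in particular for the symmetric group of degree three.
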